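# Torus actions of cohomogeneity three and almost non-negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to equivariant diffeomorphism, the closed simply connected $n$-manifolds, $n\ge5$, that have almost non-negative curvature invariant under an effective $T^{n-3}$-action. All of them admit invariant metrics of non-negative curvature. They are linear torus quotients of products of spheres, except for two infinite families of $T^2$-actions, one on $S^5$ and one on $SU(3)/SO(3)$.

## 1. Introduction

Let $M^n$ be closed and simply connected. All actions are smooth and effective. A $G$-manifold is *almost non-negatively curved* if, for every $\varepsilon>0$, it has an invariant metric with $\sec\ge-\varepsilon$ and diameter at most $1$.

### Known results

Galaz-García and Searle [GGS] proved that a non-negatively curved $M^5$ with an isometric $T^2$-action is diffeomorphic to one of
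$$S^5,\qquad S^3\times S^2,\qquad S^3\tilde\times S^2,\qquad SU(3)/SO(3).\tag{1}$$
In positive curvature only $S^5$ occurs, by Rong [Ro]. These theorems do not classify the actions, a problem recorded as open in [Si].

Non-negatively curved $T^{n-3}$-manifolds with $6\le n\le9$ were classified by Escher and Searle [ES1, ES2]; see also [DES]. The equivariant classification for $n=4$ was completed by Grove and Wilking [GW].

In almost non-negative curvature, Harvey and Searle [HS] settled $n=4$. Grove, Wilking and Yeager [GWY] proved rational ellipticity in cohomogeneity two. Bartel [Bt] classified $T^{n-2}$-actions, thereby proving the maximal symmetry rank conjecture for almost non-negative curvature for $4\le n\le6$, and its rank bound for $n\le9$. In cohomogeneity three, Khalili Samani and Radeschi [KR] proved rational ellipticity for positively curved manifolds whose orbit space has no boundary.

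### The models

A **linear model** $(Z,\hat T)$ is one of the following.

* **(L1)** $Z=S^5\subset\mathbb C^3$, or $Z=S^3\times S^3=\{|z_1|^2+|z_3|^2=|z_2|^2+|z_4|^2=1\}\subset\mathbb C^4$. The group $\hat T$ is the subtorus $\{\prod t_i^{a_i}=1\}$ of the diagonal torus, where the integers $a_i\ge0$ have greatest common divisor $1$.
* **(L2)** $Z=S^6,\ S^7,\ S^3\times S^4,\ S^3\times S^5$ or $S^3\times S^3\times S^3$, with the standard maximal torus, of rank $3,4,4,5,6$ respectively.

We call the action of $\hat T/K$ on $Z/K$ **linear** when $K\subset\hat T$ is a subtorus, possibly trivial, that acts freely.

For odd $k\ge3$, let $B_k$ be the Brieskorn sphere $\{z_0^k+z_1^2+uv=0\}\cap S^7$ with the $T^2$-action
$$(s,t)\cdot(z_0,z_1,u,v)=(s^2z_0,\ s^kz_1,\ tu,\ s^{2k}t^{-1}v).$$

For odd $k\ge1$, write $k=|4j+1|$ with $j\in\mathbb Z$. Let $W_k$ be the cohomogeneity one $U(2)$-manifold with principal isotropy group $H_0=\{\operatorname{diag}(1,\pm1)\}$ and singular isotropy groups
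$$K_-=O(2),\qquad K_+=\{\operatorname{diag}(t^{-2j},t^{2j+1}):t\in S^1\}.$$
We restrict the action to the diagonal $T^2$. The cohomogeneity one manifolds underlying $B_k$ and $W_k$ are known; see [GZ, Ho].

### New results

Two torus actions are *equivalent* if they are equivariantly diffeomorphic up to an isomorphism of the tori.

**Theorem A.** *Let $T=T^{n-3}$ act on a closed simply connected manifold $M^n$, $n\ge5$. The following are equivalent.*

* **(a)** *For every $\varepsilon>0$ there is an invariant metric for which $M/T$ has diameter at most $1$ and Alexandrov curvature at least $-\varepsilon$.*
* **(b)** *$M$ has an invariant metric with $\sec\ge0$.*
* **(c)** *The action is equivalent to a linear action, or $n=5$ and it is equivalent to some $B_k$ or $W_k$.*

*The actions $B_k$ and $W_k$ are pairwise inequivalent, and none is equivalent to a linear action.*

Condition (a) holds for every almost non-negatively curved $T$-manifold.

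**Corollary B.** *Let $M^5$ be closed and simply connected.*

1. *If $M$ is an almost non-negatively curved $T^2$-manifold, it is diffeomorphic to a manifold in (1). On $S^5$ the action is linear or some $B_k$. On the two $S^3$-bundles it is linear. On $SU(3)/SO(3)$ it is some $W_k$.*
2. *The list (1) remains complete if $T^2$ is replaced by any compact Lie group of dimension at least two.*
3. *If $M$ has positive curvature, every isometric $T^2$-action is equivalent to a linear action on $S^5$.*

**Corollary C.** *If (a) holds, then $n\le9$ and $M$ is rationally elliptic. The maximal symmetry rank conjecture for almost non-negative curvature, as stated in [Bt], holds in dimensions $7,8,9$. Its rank bound $\lfloor2n/3\rfloor$ also holds in dimensions $10,11,12$.*

Thus we weaken the curvature hypothesis of [GGS], determine the actions, and treat all dimensions $n\ge5$. The equivariant classification in dimension five is new even for $\sec\ge0$.

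We use the angle counting of Hsiang and Kleiner [HK], the branched covers of [GW], the weighted graphs of [GGS], and gluing along boundary faces as in [HS]. The main new tool is Lemma 4, a five-point lemma that allows arbitrary collapse and also detects $\mathbb Z_2^2$-isotropy.

Besides the Poincaré conjecture, we use two results from three-dimensional topology.

* **(T1)** A knot in $S^3$ whose double branched cover is simply connected is trivial. This follows from [Wa] and the Poincaré conjecture.
* **(T2)** A compact orientable 3-orbifold with no bad 2-suborbifold is covered by a manifold [BLP]. A bad 2-suborbifold is a sphere with one cone point, or with two cone points of different orders.

## 2. The weighted orbit space

Sections 2 and 3 use no curvature assumption. Put $X=M/T$ and $\Lambda=\pi_1(T)$.

Let $H$ be an isotropy group of dimension $h$. Its slice representation is faithful, preserves orientation, and has dimension $3+h$. Write it as $\mathbb R^e\oplus\mathbb C^f$, where $\mathbb R^e$ is the fixed space of the identity component. Then $h\le f$ and $e+2f=3+h$. This leaves three possibilities.

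1. $h=0$. Then $H\subset SO(3)$ is cyclic or $\mathbb Z_2^2$.
2. $f=h\ge1$. Then $H=T^h\times A$ acts on $\mathbb C^h\oplus\mathbb R^{3-h}$, with $T^h$ standard and $A\subset SO(3-h)$ finite.
3. $(h,f,e)=(1,2,0)$. In suitable coordinates, $H$ acts on $\mathbb C^2$ as
$$H_{a,b}=\{(t_1,t_2)\in T^2:t_1^at_2^b=1\},\qquad a,b\ge1.$$
We call the corresponding point of $X$ a **node** of type $(a,b)$.

Hence $X$ is a compact 3-manifold whose boundary consists of the points of the second kind. It is simply connected, so it is $S^3$ with $\beta\ge0$ open balls removed.

A **face** is the image of a codimension two component of the fixed set of a circle subgroup. The faces $F_1,\dots,F_r$ are connected surfaces covering $\partial X$. Two distinct faces meet along each *ridge* ($h=2$), and three distinct faces meet at each *corner* ($h=3$). Choose a generator $\lambda_j\in\Lambda$ of the circle belonging to $F_j$. Let $m$ be the number of nodes.

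Let $\Gamma\subset X$ consist of the nodes and the closure of the set of orbits with non-trivial finite isotropy. It is a graph, a priori possibly with vertex-free circles. An edge with isotropy $\mathbb Z_k$ has **label** $k\ge2$. The vertices are:

* nodes, of valence at most two, where the labels at a node of type $(a,b)$ are those of $a,b$ that exceed $1$;
* trivalent vertices, with isotropy $\mathbb Z_2^2$ and labels $2,2,2$;
* endpoints in the interiors of faces.

A **cycle** is an embedded circle in $\Gamma$. A **chord** is an embedded arc in $\Gamma$ with both ends on $\partial X$. Along either, the label can change only at a node.

The **weighted orbit space** is $X$ with its faces, nodes and labelled graph, up to PL homeomorphism.

Remove small open invariant tubes around the node orbits, and call the result $M_1$. Then $\mathcal O=M_1/T$ is a compact orientable 3-orbifold with corners, with the functions $|z_j|^2$ as boundary coordinates. Here the faces count as boundary, not as mirrors. As usual in dimension three, the weighted orbit space determines $\mathcal O$ up to diffeomorphism: one makes an isomorphism standard near the vertices and edges and smooths it on the complement.

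## 3. Recovering the action

We first turn $M_1$ into a principal orbibundle by reversing the cutting construction; compare [KK].

Near an orbit of the second kind, extend the projection $H\to T^h$ to $T$. This splits $T=T^h\times T'$ with $A\subset T'$, and identifies a tube with $\mathbb C^h\times N$, where $N=T'\times_A\mathbb R^{3-h}$. Choose coordinates in which the relevant $\lambda_j$ have weight $+1$. Replace each factor $\mathbb C$ by $[0,\infty)\times S^1$, using $z_j=\sqrt{s_j}\,u_j$.

By Whitney's theorem on even functions, an equivariant change of such coordinates has the form
$$(z,x)\mapsto\big((z_jg_j(s,x))_j,\ \psi(s,x)\big),\qquad s_j=|z_j|^2,$$
with $g_j,\psi$ smooth and $g_j\ne0$. It lifts to
$$(s,u,x)\mapsto\big((s_j|g_j|^2)_j,\ (u_jg_j/|g_j|)_j,\ \psi\big).$$
Conversely, every equivariant diffeomorphism of the new charts that preserves each hypersurface $\{s_j=0\}$ has this form.

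We obtain a manifold with corners $E$ on which $T$ acts with finite isotropy, that is, a principal $T$-orbibundle $E\to\mathcal O$. The converse just noted shows that $E$ and the $\lambda_j$ determine $M_1$ as a smooth $T$-manifold.

Let $B\mathcal O$ be the classifying space of $\mathcal O$, for instance the Borel construction of $E$. Principal $T$-orbibundles over $\mathcal O$ are classified by their Chern classes in $H^2(B\mathcal O;\Lambda)$ [HaS]. Let $c:H_2(B\mathcal O)\to\Lambda$ be evaluation of the class of $E$.

**Lemma 1.** *We have $\pi_1^{\rm orb}(\mathcal O)=1$, and the map*
$$\Phi_M:H_2(B\mathcal O)\oplus\mathbb Z^r\to\Lambda,\qquad(x,y)\mapsto c(x)+\sum y_j\lambda_j,$$
*is onto. In particular,*
$$2\le\dim T\le m+\beta+r-1.\tag{2}$$

*Proof.* Up to homotopy, $E$ is obtained from $M$ by deleting the node orbits, which have codimension four, and the codimension two submanifolds over the faces. So $\pi_1(E)$ is normally generated by the meridians of the latter. These are orbits of the $\lambda_j$, hence central, and therefore they generate $\pi_1(E)$.

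The exact sequence
$$\pi_2(B\mathcal O)\to\Lambda\to\pi_1(E)\to\pi_1(B\mathcal O)\to1$$
and the Hurewicz theorem now give the first two claims. Rationally, $B\mathcal O$ has the homology of $S^3$ with $m+\beta$ balls removed. Since $\Lambda\ne0$, we have $m+\beta\ge1$, and the domain of $\Phi_M$ has rank $m+\beta+r-1$. ∎

**Lemma 2.** *Let $C$ be a cycle, or a chord with both ends on the same component of $\partial X$. Then the labels on $C$ have greatest common divisor $1$. In particular, $C$ contains a node and an edge with odd label.*

*Proof.* The group $\pi_1^{\rm orb}(\mathcal O)$ is obtained from $\pi_1(X\setminus\Gamma)$ by killing the $k$-th power of the meridian of each edge with label $k$. If $d$ divides all labels on $C$, then linking number with $C$ modulo $d$ maps this group onto $\mathbb Z_d$. So $d=1$ by Lemma 1. ∎

**Proposition 3.** *Let a torus $\hat T$ act with cohomogeneity three on a closed simply connected manifold $Z$. Suppose that $Z$ and $M$ have isomorphic weighted orbit spaces and that $\dim\hat T=m+\beta+r-1$. Then $(M,T)$ is equivalent to $(Z/K,\hat T/K)$ for a freely acting subtorus $K$.*

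*Proof.* Identify the two orbifolds $\mathcal O$. The boundary sphere around a node is $S^3/H_{a,b}$, a sphere with at most two cone points. Its mapping class group is generated by complex conjugation and, when $a=b$, the exchange of coordinates. Both normalize $H_{a,b}$. After an isotopy and a change of slice coordinates, our identification is therefore the identity of $S^3/H_{a,b}$ on each such sphere.

By Lemma 1 and the rank assumption, the kernel of $\Phi_Z$ is the torsion subgroup. Hence $\Phi_M=\rho_*\Phi_Z$ for a homomorphism $\rho:\hat T\to T$. Since $\rho_*$ is onto, $\rho$ is onto and its kernel $K$ is connected. Since $H^2(B\mathcal O;\Lambda)=\operatorname{Hom}(H_2(B\mathcal O),\Lambda)$, the orbibundles $E_M$ and $E_Z\times_\rho T$ are isomorphic over $\mathcal O$.

The local groups of $\mathcal O$ map isomorphically to the isotropy groups of both $E_Z$ and $E_M$. So $K$ acts freely on $E_Z$, and $E_Z/K\cong E_M$.

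Over a point of $\partial X$, the isotropy group in either $Z$ or $M$ is the direct product of the face circles and the finite isotropy group $A$ in $E$. The map $\rho$ is an isomorphism on each factor. Thus $K$ acts freely on $Z_1$. The orbibundle of $Z_1/K$ is $E_Z/K$, and its face vectors are those of $M$. Hence $Z_1/K\cong M_1$.

It remains to extend over the tubes at the nodes. Write them as $\hat T\times_{\hat\iota}D^4$ and $T\times_\iota D^4$, where $\hat\iota,\iota$ are embeddings of $H=H_{a,b}$. We have an isomorphism
$$T\times_{\rho\hat\iota}S^3\cong T\times_\iota S^3$$
over the identity of $S^3/H$. Under the identifications
$$H^2_H(S^3;\Lambda)=H^2(BH;\Lambda)=\operatorname{Hom}(H,T),$$
the two Chern classes are $\rho\hat\iota$ and $\iota$. So $\rho\hat\iota=\iota$. This map is injective, and hence $K$ acts freely on the tube.

The boundary isomorphism now has the form $[t,v]\mapsto[tg(v),v]$, with $g:S^3\to T$ smooth and $H$-invariant. The underlying space of $S^3/H$ is simply connected, so $g=\exp\xi$ with $\xi$ smooth and invariant. Multiplying $\xi$ by a radial cutoff extends the isomorphism over the tube. Gluing along invariant collars finishes the proof. ∎

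## 4. The orbit spaces of the models

We check that every model has an invariant metric with $\sec\ge0$ and attains equality in the upper bound (2). For linear models, products of round metrics are invariant.

**Type (L1).** The quotient of $Z$ by the full diagonal torus is a triangle or square $P$, with sides $\{z_i=0\}$ in cyclic order. The space $Z/\hat T$ is $P\times S^1$ with the circles collapsed over the sides with $a_i>0$.

A side with $a_i=0$ gives a face, and a side with $a_i\ge2$ gives an edge with label $a_i$. A vertex between two sides with positive entries gives a node. In the following table $a,b,c,d\ge1$, and edges with label $1$ are to be erased.

| $(a_i)$ | $X$ | Graph | $\dim\hat T$ |
|---|---|---|---|
| $(a,b,c)$ | $S^3$ | unknotted cycle with 3 nodes | 2 |
| $(a,b,c,d)$ | $S^3$ | unknotted cycle with 4 nodes | 3 |
| $(a,b,0)$ | ball, one face | unknotted chord with 1 node | 2 |
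| $(a,b,c,0)$ | ball, one face | unknotted chord with 2 nodes | 3 |
| $(a,b,0,0)$ | ball, two faces | unknotted chord with 1 node, joining the faces | 3 |
| $(a,0,b,0)$ | $S^2\times I$, two faces | two vertical chords | 3 |
| $(1,0,0)$ | ball, two faces | empty | 2 |
| $(1,0,0,0)$ | $D^2\times I$, three faces | empty | 3 |

**Type (L2).** Here $\Gamma$ is empty and $\dim\hat T=r$. The orbit spaces are, in order, the suspension of a triangle, the tetrahedron, the product of a bigon and an interval, the triangular prism, and the cube.

**The family $B_k$.** This manifold is diffeomorphic to $S^5$ [Br, Ba]. The torus is maximal in the standard cohomogeneity one action of $S^1\times SO(3)$, whose singular orbits both have codimension two. By Grove and Ziller [GZ], every closed cohomogeneity one manifold with two singular orbits of codimension two has an invariant metric with $\sec\ge0$.

The set $\{z_0=z_1=0\}$ gives two nodes of type $(2,k)$. They are joined by the edge $\{z_1=0\}$ with label $2$ and the edge $\{z_0=0\}$ with label $k$. The orbit $\{u=v=0\}$ is an isolated node. All other orbits are free.

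**The family $W_k$.** Again [GZ] gives an invariant metric with $\sec\ge0$. Put $G=U(2)$. The map $\det^2$ exhibits $G/H_0$ as $S^3\times S^1$ and $G/K_-$ as the non-orientable $S^2$-bundle over $S^1$. It also shows that $G/H_0\to G/K_-$ is an isomorphism on $\pi_1$. Since $\det:K_+\to S^1$ is an isomorphism, $G/K_+\cong S^3$.

By van Kampen and Mayer–Vietoris, $W_k$ is simply connected and $H_2(W_k)\cong H_2(G/K_-)\cong\mathbb Z_2$. By Barden's classification [Ba], $W_k$ is diffeomorphic to $SU(3)/SO(3)$.

The $T^2$-action on $G\times_{K_\pm}D^2$ has the same orbit space and slice representations as the $K_\pm$-action on $(T^2\backslash G)\times D^2=\mathbb{CP}^1\times D^2$.

* The circle $K_+$ rotates $\mathbb{CP}^1$ with speed $\pm k$ and $D^2$ with speed $2$. This gives two nodes, joined by an edge with label $k$ if $k>1$. From each node an edge with label $2$ runs to the boundary.
* The group $K_-=O(2)$ acts in the standard way on both factors. In $\mathbb{CP}^1\times\{0\}$, the orbit $\{[1:\pm i]\}$ is a node and the orbit of real lines is a trivalent vertex. The other points form an edge with label $2$ joining them. For $v\ne0$, the point $(\ell,v)$ has non-trivial isotropy exactly when $\ell$ is the line of $v$ or its orthogonal complement. This gives two edges with label $2$ from the trivalent vertex to the boundary.

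So the graph of $W_1$ is a **claw**, that is, a trivalent vertex joined to three nodes. For $k\ge3$, the graph of $W_k$ is a claw together with an edge with label $k$ joining two of its nodes.

Both families have $m=3$ and $\beta=r=0$, so equality holds in (2).

## 5. A five-point lemma

Let $\mathbb S\subset\mathbb R^3$ be the sphere of radius $1/2$ centred at the origin, with its intrinsic metric. Call a point of an Alexandrov space **small** if its space of directions admits a distance non-decreasing map to $\mathbb S$.

Any three points of $\mathbb S$ satisfy
$$d(v_1,v_2)+d(v_1,v_3)+d(v_2,v_3)\le\pi.\tag{3}$$
Indeed, this is the triangle inequality for $v_1,-v_3,v_2$. If equality holds, then $-v_3$ lies on a shortest arc from $v_1$ to $v_2$, so the origin is in the convex hull of the three points.

Both $\mathbb S$ and $S^2(1)/\mathbb Z_2^2$, where $\mathbb Z_2^2\subset SO(3)$, have diameter $\pi/2$ and contain no four points at mutual distance $\pi/2$. This is clear for $\mathbb S$. For the quotient, use $\sum_g\langle v,gw\rangle=0$. This identity shows that distances are at most $\pi/2$, and that equality forces $v\perp w$.

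**Lemma 4.** *Let $Y_i$ be complete finite-dimensional Alexandrov spaces with curvature at least $-\varepsilon_i$, where $\varepsilon_i\to0$. There is no sequence of five distinct points $p_1,\dots,p_4,q\in Y_i$, with uniformly bounded mutual distances, such that the $p_j$ are small and $q$ is either small or has space of directions $S^2(1)/\mathbb Z_2^2$.*

*Proof.* Suppose there is such a sequence. Number the points so that $p_1$ is a closest $p_j$ to $q$. Join all pairs by shortest paths, and map their directions to $\mathbb S$ or $S^2(1)/\mathbb Z_2^2$ without decreasing distances.

Pass to a subsequence along which these images and all Euclidean comparison angles converge. Write $\theta(x;y,z)$ for the limiting comparison angle at $x$. The three limiting angles of each triangle sum to $\pi$.

The sides are bounded, so the comparison angles for curvatures $0$ and $-\varepsilon_i$ differ by $o(1)$. By Toponogov's theorem, $\theta(x;y,z)$ is at most the distance between the corresponding limit directions. In particular, all the angles $\theta$ are at most $\pi/2$.

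The twelve angles of the four triangles on $p_1,\dots,p_4$ sum to $4\pi$. By (3), those at each vertex sum to at most $\pi$. Equality therefore holds throughout. If $v_2,v_3,v_4\in\mathbb S$ are the limit directions from $p_1$ to $p_2,p_3,p_4$, then
$$\theta(p_1;p_j,p_k)=d(v_j,v_k),\qquad\sum_{2\le j<k\le4}d(v_j,v_k)=\pi.\tag{4}$$
Thus $\sum_{j\in J}\alpha_jv_j=0$ for some $J\subset\{2,3,4\}$ with $|J|\ge2$ and some $\alpha_j>0$.

Let $w\in\mathbb S$ be the limit direction from $p_1$ to $q$. The choice of $p_1$ gives $\theta(p_1;q,p_j)\ge\theta(p_j;q,p_1)$. Since the third angle is at most $\pi/2$,
$$d(w,v_j)\ge\theta(p_1;q,p_j)\ge\pi/4.$$
This says that $\langle w,v_j\rangle\le0$. The linear relation forces equality for $j\in J$. For such $j$, the triangle $p_1p_jq$ must have limiting angles $\pi/4,\pi/4,\pi/2$, with the right angle at $q$.

Measure lengths in units of $|qp_1|$. For $j\in J$ we get $|qp_j|\to1$ and $|p_1p_j|\to\sqrt2$. For distinct $j,k\in J$,
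$$|p_jp_k|\to2\sin\tfrac12\theta(q;p_j,p_k)\le\sqrt2.$$
Hence $\theta(p_1;p_j,p_k)\le\pi/3$, with equality only if $\theta(q;p_j,p_k)=\pi/2$.

If $|J|=2$, the two vectors are antipodal, and (4) gives the angle $\pi/2$, a contradiction. So $|J|=3$, and by (4) all three angles equal $\pi/3$. Then all six limiting angles at $q$ equal $\pi/2$. The four limit directions at $q$ thus have mutual distance $\pi/2$, which is impossible. ∎

## 6. Branched covers

Let $Y_0=(\mathbb Z_2^r\times X)/\!\sim$, where $(g,x)\sim(g+e_j,x)$ for $x\in F_j$. If there are no faces, $Y_0=X$. This is a closed 3-manifold. The preimage $\Gamma_0$ of $\Gamma$ is a labelled graph with $2^rm$ nodes.

A **test space** is either $Y_0$, or a cyclic $d$-fold cover of $Y_0$ fully branched along a union $L$ of disjoint cycles of $\Gamma_0$ whose labels are all at least $d$. Its nodes are the preimages of the nodes. An invariant metric on $M$ induces a length metric on each test space.

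The next lemma adapts the construction of [GW].

**Lemma 5.** *If $X$ has curvature at least $\kappa$, so does every test space $Y$. The nodes of $Y$ are small.*

*Proof.* On $S^3$ use the coordinates $(e^{i\phi_1}\cos x,\ e^{i\phi_2}\sin x)$, and put $\phi=a\phi_1+b\phi_2\in\mathbb R/2\pi\mathbb Z$. The metric of $S^3/H_{a,b}$ is
$$dx^2+f(x)^2d\phi^2,\qquad f(x)=\Big(\frac{a^2}{\cos^2x}+\frac{b^2}{\sin^2x}\Big)^{-1/2}\le\frac{\sin x\cos x}{\min(a,b)}.$$
The case $a=b=1$ is $\mathbb S$. At a node on $L$ we have $d\le\min(a,b)$, and branching replaces $f$ by $d\cdot f$. So the tangent cone at every node of $Y$ is the cone over a space admitting a distance non-decreasing map to $\mathbb S$.

An orbit space is a Riemannian orbifold near every point whose slice representation is polar [LT]. This applies to all points of $X$ except the nodes, with the faces now regarded as mirrors. Let $S\subset Y$ be the closed set consisting of the nodes and the points over edges of $L$ with label greater than $d$. Off $S$, the map $Y\to X$ is locally an orbifold covering. Thus $Y\setminus S$ is a Riemannian orbifold with $\sec\ge\kappa$.

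We claim that a shortest path $\gamma$ between points of $Y\setminus S$ avoids $S$. Otherwise, let $y$ be its first point in $S$. Rescaling at $y$ gives a line through the tip of the tangent cone. At a node this is impossible, because the cone is over a space of diameter at most $\pi/2$.

On an edge with label $k>d$, the tangent cone is the product of $\mathbb R$ and a plane cone of angle $2\pi d/k<2\pi$. Its only line through the tip is the axis. So the segment of $\gamma$ just before $y$ gives, in an orbifold chart of $Y_0$, a geodesic that arrives tangent to the fixed curve of $\mathbb Z_k$. That curve is a geodesic, so the segment lies in it. This contradicts the choice of $y$.

Hence $Y\setminus S$ is a geodesic space with curvature locally at least $\kappa$. By Petrunin's theorem [Pe], the completion of such a space has curvature at least $\kappa$. Here the completion is $Y$. ∎

**For the rest of this section and in Section 7, assume condition (a).**

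**Lemma 6.** *Let $Y$ be a test space.*

1. *If $Y$ has $\mu\ge1$ nodes, then $\mu\,|\pi_1(Y)|\le4$.*
2. *If $Y_0$ has four nodes, then $\Gamma$ has no trivalent vertex.*
3. *The finite-index subgroups of $\pi_1(Y)$ can be generated by a uniformly bounded number of elements.*

*Proof.* If a finite group $G$ acts isometrically on a connected length space $N$, then $\operatorname{diam}N\le2|G|\operatorname{diam}(N/G)$. By Lemma 5, every fixed finite cover of $Y$ therefore has metrics of bounded diameter whose lower curvature bounds tend to zero.

The lifted nodes are $D$-dense in the universal cover of $Y$, with $D$ independent of the metric in the sequence. If there are at least five of them, connectedness provides five at uniformly bounded mutual distances. This contradicts Lemma 4 and proves the first claim. The second follows directly from Lemma 4.

For the third, use Gromov's short basis argument [Gr], which needs only Toponogov's theorem. In a compact Alexandrov 3-space with diameter at most $1$ and curvature at least $-1$, the short generators of $\pi_1$ at a regular point have length at most $2$. Their initial directions are separated by a universal positive angle, so their number is universally bounded. Every finite cover of $Y$ has such a metric. ∎

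**Lemma 7.** *Suppose that $Y_0\cong S^3$ has $\mu\ge2$ nodes. A cycle of $\Gamma_0$ through exactly $j$ nodes is unknotted and satisfies $2\mu-j\le4$. If all its labels are at least $3$, then also $3\mu-2j\le4$.*

*Proof.* The $d$-fold cyclic branched cover has $j+d(\mu-j)$ nodes, so Lemma 6 gives the inequalities. The double cover has at least two nodes, so its fundamental group has order at most two. The first homology of the double branched cover of a knot has odd order. Hence the cover is simply connected, and (T1) applies. ∎

In particular, if $Y_0\cong S^3$ has four nodes, then $\Gamma_0$ is either a disjoint union of paths or a single unknotted cycle through all four nodes. Isolated nodes count as paths.

## 7. Classification of the weighted orbit spaces

**Proposition 8.** *The weighted orbit space of $M$ is isomorphic to that of a linear model, of some $B_k$, or of some $W_k$.*

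We use the fact that a tree can be shrunk by an ambient isotopy. Thus the position of a forest in $X$, each of whose components meets $\partial X$ at most once, is determined by its combinatorics and the faces on which it ends. Likewise, there is only one way to add an isolated point or a pendant edge to an unknotted circle.

Whenever we complete $\Gamma$ to a graph in the table of Section 4, the added edges receive label $1$. If nothing is added to a cycle or to a chord in a ball, Lemma 2 supplies the required condition $\gcd(a_i)=1$.

### Case 1: no faces

Here $X=Y_0=S^3$. By (2) and Lemma 6, $m$ is $3$ or $4$. If $m=4$, the remark after Lemma 7 gives a model $(a,b,c,d)$.

Let $m=3$, and suppose first that $\Gamma$ is a forest. Its leaves are nodes. So it is either a union of paths, which gives a model $(a,b,c)$, or a claw, which gives $W_1$.

Now suppose that $\Gamma$ has a cycle $C$. By Lemma 7, every cycle is unknotted and contains at least two nodes. By Lemma 2, $C$ contains an edge with odd label. Its ends $p,p'$ are nodes, and they are distinct because $C$ contains at least two nodes.

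Every cycle contains $p$ or $p'$. Since nodes have valence at most two, every cycle therefore contains this edge and both its ends. If there were a second cycle $C'$, the sum $C+C'$ modulo $2$ would contain a cycle avoiding $p$ and $p'$. So $C$ is the only cycle.

At most one node lies off $C$, and all leaves are nodes. There are three possibilities.

* $\Gamma=C$ contains all three nodes. This is a model $(a,b,c)$.
* $\Gamma$ consists of a cycle with two edges and an isolated node. The labels cannot both be at least $3$, since then $3\mu-2j=5$. So they are $2$ and an odd number $k\ge3$. This is the graph of $B_k$.
* The third node is joined by an edge to a trivalent vertex on $C$. Then $\Gamma$ is a claw together with an edge with odd label $k\ge3$. This is the graph of $W_k$.

The cycles of $B_k$ and $W_k$ are also unknotted, because these models satisfy (a). So the embedded graphs agree.

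### Case 2: both faces and nodes

By Lemma 6, $2^rm\le4$ and $\pi_1(Y_0)$ is finite. If $r=\beta=2$, then $Y_0=S^2\times S^1$, which is excluded. So $X$ is a ball, with either one face or two disc faces, and $Y_0=S^3$. Moreover, $(r,m)$ is $(1,2)$, $(2,1)$ or $(1,1)$.

A chord whose preimage is a single cycle is unknotted. Indeed, its complement in $X$ is a retract of the complement of that cycle. By Lemma 7, its complement therefore has cyclic fundamental group.

Suppose that $(r,m)=(1,2)$ or $(2,1)$. Then $Y_0$ has four nodes. There are no trivalent vertices, and if $\Gamma_0$ contains a cycle, it equals that cycle. A cycle in $\Gamma$ would lift to several cycles. When $r=2$, so would a chord with both ends on one face.

Hence $\Gamma$ is either a single unknotted chord through all nodes, joining the two faces if $r=2$, or a union of paths each meeting $\partial X$ at most once. We obtain the models $(a,b,c,0)$ and $(a,b,0,0)$, respectively.

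Suppose that $(r,m)=(1,1)$. If $\Gamma$ had a cycle, the double cover of $X$ branched along it would have two boundary spheres. Its double would be a test space with nodes and infinite fundamental group. So $\Gamma$ is a forest.

By Lemma 2, every chord contains the node. A trivalent vertex would have three branches leading to leaves. Two of them would avoid the node and form a chord, which is impossible. Thus $\Gamma$ is a single path containing the node, unknotted if it is a chord. This is a model $(a,b,0)$.

### Case 3: faces but no nodes

We first prove:

$(*)$ *Each face is disjoint from at most one other face.*

Let $R$ be the right-angled Coxeter group with one generator for each face, in which two generators commute when their faces meet. Glue copies of $X$ indexed by $R$, as in the definition of $Y_0$. The result is a connected covering of $Y_0$ with deck group $\ker(R\to\mathbb Z_2^r)$. So $\pi_1(Y_0)$ maps onto a finite-index subgroup of $R$.

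If one face is disjoint from two others, then $R$ maps onto $\mathbb Z_2*\mathbb Z_2^2$. This group has a non-abelian free subgroup of finite index. Then $\pi_1(Y_0)$ has finite-index subgroups of arbitrarily large rank, contrary to Lemma 6. This proves $(*)$.

It follows that either $\beta=r=2$ or $\beta=1$.

**Subcase 3a: $X=S^2\times I$, with two faces.** By Lemma 2, there are no cycles and no chords with both ends on one face. A trivalent vertex would lead to three leaves, two of them on the same face. So $\Gamma$ consists of disjoint chords joining the two faces.

Suppose that there are at least three chords. A transverse sphere separating the faces meets all of them. Any other transverse sphere meets each chord an even number of times. So $\mathcal O$ has no bad 2-suborbifold. By (T2) and Lemma 1, its singular set is empty, a contradiction.

Suppose that there are two chords. Cap off both boundary spheres by balls containing trivial arcs, to obtain a knot in $S^3$. Let $G$ be the fundamental group of its double branched cover. Restrict that cover to $X$ and pull it back to $Y_0$. The resulting test space is a cyclic chain of four twice-punctured copies of the cover.

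For every $N$, this test space has an $N$-fold cover whose fundamental group is the free product of $\mathbb Z$ and $4N$ copies of $G$. By Grushko's theorem and Lemma 6, $G$ is trivial. By (T1) the knot is trivial, so the two chords can be made vertical. Their labels $a,b$ are coprime, since $\pi_1^{\rm orb}(\mathcal O)=\mathbb Z_{\gcd(a,b)}$.

A single chord can be made vertical by the light bulb trick. So for zero, one or two chords we obtain a model $(a,0,b,0)$.

**Subcase 3b: $X$ is a ball.** The graph has no interior leaves or isolated vertices. By Lemma 2 it has no cycles or chords, so it is empty. By (2), $r\ge2$. It remains to determine the pattern of faces on $S^2$.

If a face is not a disc, its complement has at least two components, and faces in different components are disjoint. By $(*)$, there are exactly two components, each containing one face. This is the pattern of $D^2\times I$.

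Now let all faces be discs. If one of them has no corner, then $r=2$, and we have the model $(1,0,0)$. Otherwise the faces form a trivalent cell decomposition of $S^2$, with $2r-4$ corners and $3r-6$ ridges.

Suppose that two faces share two ridges. Draw a simple closed curve in their union that crosses each of these two ridges once. Each side of the curve contains a corner, and hence a further face. By $(*)$, each side contains exactly one further face. So $r=4$, there are four corners, and the two further faces are disjoint bigons. This is the product of a bigon and an interval.

In the remaining case, the dual graph is simple and has $3r-6$ edges. By $(*)$, it is the complete graph $K_r$ minus a matching. Thus
$$\binom r2-(3r-6)\le\frac r2,$$
and so $3\le r\le6$. The dual graph is $K_3$, $K_4$, $K_5$ minus an edge, or $K_6$ minus a perfect matching. Each has a unique embedding in $S^2$ up to homeomorphism. The patterns are those of the suspended triangle, the tetrahedron, the triangular prism and the cube.

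All these patterns occur in Section 4. This proves Proposition 8. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Section 4 and O'Neill's formula show that (c) implies (b). Rescaling shows that (b) implies (a).

Assume (a). By Proposition 8, $M$ has the weighted orbit space of a model $Z$. Every model attains equality in the upper bound (2), so Proposition 3 gives $M\cong Z/K$. If $Z$ is $B_k$ or $W_k$, then $K$ is trivial because $n\ge5$. This proves (c).

The labelled graphs of the $B_k$ and $W_k$ are pairwise different. Each has a trivalent vertex or a cycle that misses a node. Neither occurs for a linear action, since dividing by a freely acting subtorus does not change the weighted orbit space. ∎

**Proof of Corollary B.** *Part 1.* A model of type (L2) has an isotropy group of rank three, so it has no quotient with acting torus $T^2$. The five-dimensional linear quotients are therefore $S^5$ and the manifolds $(S^3\times S^3)/S^1$. The latter are simply connected with $H_2\cong\mathbb Z$, so they are $S^3$-bundles over $S^2$ by [Ba]. The manifolds $B_k$ and $W_k$ were identified in Section 4.

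*Part 2.* By Part 1 we may assume that the group is $SU(2)$ or $SO(3)$. Simas [Si, Theorems C and D, and the examples there] classified these actions without a curvature assumption. If $M$ is not in (1), then the group is $SO(3)$ and one of the following holds.

* $M$ is a connected sum of $l\ge2$ copies of $S^3\times S^2$, and the orbit space has $l+1$ boundary components. This is impossible, since an almost non-negatively curved Alexandrov space has at most two boundary components [HS, §3].
* $M$ is a connected sum of Wu manifolds and Brieskorn manifolds of type $(2,3,3,3)$, with at least four isolated fixed points. At each of them, the space of directions of the orbit space is an interval of length $\pi/3$. The twelve angles determined by four such points sum to at most $8\pi/3$. This is impossible, since Toponogov's theorem gives the lower bound $4\pi-o(1)$.

*Part 3.* By [Ro], $M$ is $S^5$, so we need only exclude $B_k$. By Lemma 5, the double cover branched along its cycle would have a positive lower curvature bound and four small points. The twelve angles determined by these points would sum to more than $4\pi$, contradicting (3). ∎

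**Proof of Corollary C.** All models have dimension at most $9$. Free torus quotients of products of spheres are rationally elliptic, and so is $SU(3)/SO(3)$.

For $n=7,8,9$ we have $\lfloor2n/3\rfloor=n-3$. The rank bound is proved in [Bt], and Theorem A gives the conjectured description of the equality case as a linear quotient of a product of spheres. For $n=10,11,12$, Theorem A excludes $T^{n-3}$, so the rank is at most $n-4=\lfloor2n/3\rfloor$. ∎

## References

* [Ba] D. Barden, *Simply connected five-manifolds*, Ann. of Math. 82 (1965).
* [Bt] S. Bartel, *Maximal symmetry rank and almost non-negative curvature in low dimensions*, arXiv:2609.19110.
* [BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005).
* [Br] E. Brieskorn, *Beispiele zur Differentialtopologie von Singularitäten*, Invent. Math. 2 (1966).
* [DES] Z. Dong, C. Escher, C. Searle, *Almost isotropy-maximal manifolds of non-negative curvature*, Trans. Amer. Math. Soc. 377 (2024).
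* [ES1] C. Escher, C. Searle, *Non-negatively curved 6-manifolds with almost maximal symmetry rank*, J. Geom. Anal. 29 (2019).
* [ES2] C. Escher, C. Searle, *Torus actions, maximality, and non-negative curvature*, J. reine angew. Math. 780 (2021).
* [GGS] F. Galaz-García, C. Searle, *Non-negatively curved 5-manifolds with almost maximal symmetry rank*, Geom. Topol. 18 (2014); arXiv:1111.3183.
* [Gr] M. Gromov, *Almost flat manifolds*, J. Differential Geom. 13 (1978).
* [GW] K. Grove, B. Wilking, *A knot characterization and 1-connected nonnegatively curved 4-manifolds with circle symmetry*, Geom. Topol. 18 (2014).
* [GWY] K. Grove, B. Wilking, J. Yeager, *Almost non-negative curvature and rational ellipticity in cohomogeneity two*, Ann. Inst. Fourier 69 (2019).
* [GZ] K. Grove, W. Ziller, *Curvature and symmetry of Milnor spheres*, Ann. of Math. 152 (2000).
* [HaS] A. Haefliger, É. Salem, *Actions of tori on orbifolds*, Ann. Global Anal. Geom. 9 (1991).
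* [HS] J. Harvey, C. Searle, *Almost non-negatively curved 4-manifolds with torus symmetry*, Proc. Amer. Math. Soc. 148 (2020).
* [Ho] C. Hoelscher, *Classification of cohomogeneity one manifolds in low dimensions*, Pacific J. Math. 246 (2010).
* [HK] W.-Y. Hsiang, B. Kleiner, *On the topology of positively curved 4-manifolds with symmetry*, J. Differential Geom. 29 (1989).
* [KK] Y. Karshon, S. Kuroki, *Classification of locally standard torus actions*, arXiv:2507.15004.
* [KR] E. Khalili Samani, M. Radeschi, *Positive curvature and rational ellipticity in cohomogeneity three*, arXiv:2505.22577.
* [LT] A. Lytchak, G. Thorbergsson, *Curvature explosion in quotients and applications*, J. Differential Geom. 85 (2010).
* [Pe] A. Petrunin, *A globalization for non-complete but geodesic spaces*, arXiv:1208.3155.
* [Ro] X. Rong, *Positively curved manifolds with almost maximal symmetry rank*, Geom. Dedicata 95 (2002).
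* [Si] F. Simas, *Nonnegatively curved 5-manifolds with non-abelian symmetry*, arXiv:1212.5022.
* [Wa] F. Waldhausen, *Über Involutionen der 3-Sphäre*, Topology 8 (1969).
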